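\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Presentations of the Roger--Yang skein algebra in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit finite presentations, over the integral coefficient ring, of the Roger--Yang skein algebra of a compact oriented surface with any genus and any numbers of punctures and boundary components. In one presentation, the relations are the resolutions of two simple curves with at most two common points, together with a single type of sixteen-term relation. Another has far fewer generators and extends the presentation of Azad, Chen, Dreyer, Horowitz, and Moon for punctured spheres. When there are no punctures, we obtain integral presentations of the Kauffman bracket skein algebras of all these surfaces.
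\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Kauffman bracket skein algebra of an oriented surface, defined by Przytycki (\cite{Prz91}) and Turaev (\cite{Tur88}), is a quantization of the $\mathrm{SL}_2$-character variety. By admitting arcs that end at punctures, Roger and Yang (\cite{RY14}) obtained an algebra $\cA_q(\Sigma)$ that plays the same role for the decorated Teichm\"uller space. We write $\Sigma_{g,n}^k$ for the compact connected oriented surface with genus $g$, $n$ punctures and $k$ boundary components, and we omit $k$ when it is zero. The coefficient ring is
\[
R=\ZZ[q^{\pm\frac12},v_1^{\pm1},\dots,v_n^{\pm1}].
\]
For $n=0$, the algebra $\cA_q(\Sigma)$ is the Kauffman bracket skein algebra.

These algebras are finitely generated (\cite{Bul99, BKPW16a}). Apart from a few small surfaces, they are Noetherian domains that degenerate to monomial subalgebras of quantum tori (\cite{BKL23}). Their defining relations are less well understood. Azad, Chen, Dreyer, Horowitz, and Moon (\cite{ACDHM21}) determined them for all punctured spheres and punctured planes. The other explicit presentations with punctures that we know of concern small surfaces (\cite{BKPW16b, MW25}).

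For $n=0$, see \cite{BP00, CL22, CS21} for results in low genus. The most general result is due to H.~Chen (\cite{Che24}). After $q^2+q^{-2}$ is inverted, he attaches generators to a cutting graph of any surface and proves that the relations of degree at most six imply all others. These relations are characterized by their degree and support rather than listed, and the integral case is only indicated as possible in principle. A conjectural presentation of Santharoubane (\cite{San18}) in terms of the mapping class group was recently disproved by Guu (\cite{Guu26}).

In this paper we treat all $g$, $n$ and $k$, over $R$ itself. A \emph{curve} is a simple loop, or a simple arc joining two distinct punctures. Take a variable $X_\gamma$ for each isotopy class of nontrivial curves. For a disjoint union $D$ of curves, let $X_D$ be the product of the variables of its components, where a trivial loop contributes its scalar value. A common point $p$ of two curves has two smoothings. Their coefficients are $u_p^\pm=q^{\pm1}$ if $p$ is a crossing, and $u_p^\pm=v^{-1}q^{\pm\frac12}$ if $p$ is a common end at the puncture $v$.

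\begin{theorem}[Theorem \ref{thm:local}]\label{thm:introlocal}
For every $\Sigma=\Sigma_{g,n}^k$ other than $\Sigma_{0,1}$, we have $\cA_q(\Sigma)\cong R\langle X_\gamma\rangle/J$. The ideal $J$ is generated by the following relations, in which $\alpha,\beta$ are nontrivial curves and the $D$'s are the smoothings of $\alpha\cup\beta$:
\begin{enumerate}
\item (Commutation relations) If $\alpha\cap\beta=\emptyset$, then $X_\alpha X_\beta=X_\beta X_\alpha$;
\item (One-point relations) If $\alpha\cap\beta=\{p\}$, then $X_\alpha X_\beta=u_p^+X_{D_+}+u_p^-X_{D_-}$;
\item (Two-point relations) If $\alpha\cap\beta=\{p,p'\}$, then $X_\alpha X_\beta=\sum_{\varepsilon,\varepsilon'=\pm}u_p^\varepsilon u_{p'}^{\varepsilon'}X_{D_{\varepsilon\varepsilon'}}$;
\item (Clover relations) If $\alpha,\beta$ are loops with exactly four crossings, whose signs alternate along both loops, then the sixteen-term relation \eqref{eqn:clover} holds.
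\end{enumerate}
The presentation remains valid, and becomes finite, if one keeps only the curves and the pairs of total length at most an explicit bound $L_0$, which is polynomial in $g$, $n$ and $k$.
\end{theorem}

The Clover relations cannot be omitted in general (Remark \ref{rem:clover}). Our second presentation has longer relations but far fewer generators, and it has no exceptional surface.

\begin{theorem}[Theorems \ref{thm:boundary} and \ref{thm:closed}]\label{thm:introsmall}
Let $\cG$ be the set of elementary curves on $\Sigma_{g,n}^{h+1}$ (Definition \ref{def:elementary}). It has $(5^g2^h-1)\big(1+\binom{n+1}{2}\big)+\binom n2-g$ elements.
\begin{enumerate}
\item The algebra $\cA_q(\Sigma_{g,n}^{h+1})$ is presented by the generators $\cG$ and one Straightening relation \eqref{eqn:straight} for each ordered pair of generators. The standard monomials in $\cG$ form an $R$-basis.
\item A presentation of $\cA_q(\Sigma_{g,n})$ is obtained by taking $h=0$ and adding the $5^g\big(1+\binom{n+1}{2}\big)$ Sliding relations \eqref{eqn:slide}.
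\end{enumerate}
\end{theorem}

For $g=h=0$, the set $\cG$ consists of the arcs $\beta_{ij}$ of \cite{ACDHM21}, and the Straightening relations are the Ptolemy and Quantum commutation relations of that paper (Remark \ref{rem:genuszero}). Over $R$, exponentially many generators in $g$ are necessary (Proposition \ref{prop:lower}).

The dimension count of \cite{ACDHM21} is not used here. For Theorem \ref{thm:introsmall}, we draw the surface around a comb-shaped graph, for which the relations among the leading terms of curves can be determined by hand. For Theorem \ref{thm:introlocal}, we cut one curve along a short piece of another. This expresses their product through products of curves with fewer intersections.

\begin{remark}
Several ideas come from earlier work. Theorem \ref{thm:introlocal} is modelled on the presentations of mapping class groups by Gervais and Luo (\cite{Ger96, Luo97}). Its closest precursor is Luo's theorem that relations supported on one-holed tori and four-holed spheres characterize $\mathrm{SL}_2$-characters among field-valued functions on simple loops (\cite{Luo99}). That theorem describes the points of the character variety rather than an ideal of relations. Cutting a curve along an arc that it crosses repeatedly is a classical device (see \cite{Bul99, Luo99}), and cutting at punctures is used in \cite{BKPW16b, ACDHM21}. The leading term formula is known (\cite{AF17, BKL23}). The gluing argument of Lemma \ref{lem:moves} follows the pattern of toric fiber products (\cite{Sul07, Man12}).
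\end{remark}

\section{The Roger--Yang skein algebra}\label{sec:skein}

Let $\Sigma=\Sigma_{g,n}^k$, with underlying compact surface $\overline\Sigma$ and set of interior punctures $V=\{v_1,\dots,v_n\}$. A \emph{diagram} is a finite collection of generically immersed loops and arcs in the interior of $\overline\Sigma$ that meets $V$ exactly in the ends of its arcs. It carries over/under information at each crossing and a height order on the ends at each puncture.

\begin{definition}[\cite{RY14}]
The $R$-module $\cA_q(\Sigma)$ is spanned by the regular isotopy classes of diagrams, subject to four local relations.
\begin{enumerate}
\item If $D_\pm$ are the smoothings of a crossing of $D$, then $D=qD_++q^{-1}D_-$.
\item If two ends at $v$ are adjacent in height, then $D=v^{-1}(q^{\frac12}D_++q^{-\frac12}D_-)$. Here $D_\pm$ join the two ends into a strand passing on one or the other side of $v$.
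\item A small loop enclosing no puncture equals $-q^2-q^{-2}$.
\item A small loop enclosing one puncture equals $q+q^{-1}$.
\end{enumerate}
The product $\alpha\beta$ is obtained by placing $\beta$ above $\alpha$.
\end{definition}

We label the two smoothings as in \cite[Definition 2.2]{ACDHM21}. None of our arguments depends on this convention.

A diagram is \emph{flat} if it has no crossing and at most one end at each puncture. Thus a curve is a connected flat diagram. A loop is \emph{trivial} if it bounds a disk containing at most one puncture. A flat diagram is \emph{reduced} if it has no trivial component.

\begin{theorem}[{\cite[Proposition 2.12]{ACDHM21}, \cite[Theorem 3.6]{BKL23}}]\label{thm:basis}
If $\Sigma\neq\Sigma_{0,1}$, the isotopy classes of reduced diagrams, including the empty one, form an $R$-basis of $\cA_q(\Sigma)$.
\end{theorem}

A \emph{pair} consists of two flat diagrams $\alpha,\beta$ in general position. Its \emph{contacts} are its crossings and its common ends. Choosing a sign $\varepsilon(p)$ at each contact $p$ gives a flat diagram $D_\varepsilon$, called a \emph{smoothing} of $\alpha\cup\beta$, and
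\begin{equation}\label{eqn:statesum}
\alpha\beta=\sum_\varepsilon u_\varepsilon D_\varepsilon,\qquad u_\varepsilon=\prod_p u_p^{\varepsilon(p)}.
\end{equation}
Every $u_\varepsilon$ is a unit of $R$. The product $\beta\alpha$ involves the same smoothings with other unit coefficients.

\section{Generators}\label{sec:generators}

Put $h=\max(k-1,0)$ and $F=\Sigma_{g,n}^{h+1}$. Then $\Sigma=F$ if $k\geq1$, and otherwise $\Sigma$ is obtained by capping $F$ with a disk. Let $m=g+h$ and $N=m+n$. We assume $N\geq1$, since otherwise $\cA_q(\Sigma)=R$ and there is nothing to prove.

We realize $F$ as the thickening of a ribbon graph $\Gamma$. Start with a horizontal path with edges $y_0,\dots,y_N$ and inner vertices $z_1,\dots,z_N$, numbered from left to right. Attach an upward edge $s_j$, called a \emph{tooth}, at each $z_j$. Put the puncture $v_i$ at the top of $s_{m+i}$. At the top of each of $s_1,\dots,s_m$ attach a \emph{block}, using $g$ handle blocks and $h$ hole blocks.
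\begin{itemize}
\item A \emph{hole block} is a single loop edge $a$.
\item A \emph{handle block} has two edges $c,d$ leaving the top of the tooth, and two edges $a,b$, each joining the far end of $c$ to the far end of $d$. The cyclic orders are chosen so that the block thickens to a one-holed torus.
\end{itemize}
The graph $\Gamma$ has $E=6g+3h+2n+1$ edges. Its thickening has a disk for each vertex and a band for each edge. The boundary component passing the two ends of the horizontal path is the \emph{outer boundary}. Fix a cocore in each band. The \emph{length} $|D|$ of a diagram in $F$ is its number of intersections with the cocores.

A \emph{weight} is a function $w$ from the edges to $\NN=\{0,1,\dots\}$ with $w(y_0)=w(y_N)=0$, such that the three values at each trivalent vertex have even sum and satisfy the triangle inequalities. A loop edge is counted twice at its vertex. A \emph{rooted weight} is defined in the same way, but with $w(y_0)=2$. We compare weights edge by edge, and $w'<w$ means $w'\leq w$ and $w'\neq w$.

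A weight $w$ determines a flat diagram $\gamma_w$. It has $w(e)$ parallel strands in the band of $e$, and in each trivalent disk these are joined by disjoint arcs cutting off the corners. In a punctured disk with $s$ incoming strands, it has $\lfloor s/2\rfloor$ nested arcs around the puncture. If $s$ is odd, the middle strand ends at the puncture.

\begin{lemma}\label{lem:leading}
The following hold in $\cA_q(F)$.
\begin{enumerate}
\item The $\gamma_w$ form an $R$-basis.
\item A diagram that meets the cocore of each edge $e$ in at most $f(e)$ points is a linear combination of the $\gamma_w$ with $w\leq f$.
\item We have $\gamma_w\gamma_{w'}\in u\gamma_{w+w'}+\sum_{w''<w+w'}R\gamma_{w''}$ for some unit $u\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Smoothing does not change the intersections with the cocores. In a flat diagram, we may remove trivial loops and push away bigons with the cocores until we reach some $\gamma_w$. This proves (2), and shows that every reduced diagram is isotopic to some $\gamma_w$. Since $\gamma_w$ forms no bigon with a cocore, the bigon criterion shows that $w$ records its geometric intersection numbers with the cocores. The same applies to each component, so no component is trivial. Now (1) follows from Theorem \ref{thm:basis}.

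For (3), in each trivalent disk draw the arcs of $\gamma_w$ closer to the corners than those of $\gamma_{w'}$. In each punctured disk draw the arcs of $\gamma_w$ outside those of $\gamma_{w'}$, with the ends inside all the arcs. Then all crossings lie in the bands, where the strands form braids. The band of $e$ contains at most $w(e)w'(e)$ crossings. Smooth every crossing along the direction of its band, and join every pair of common ends around its puncture. The result is $\gamma_{w+w'}$. In every other smoothing, some band has, after an isotopy, a cross-section with two fewer points. So (2) applies to it.
\end{proof}

We now break weights into local pieces. A \emph{site} is a block or one of the vertices $z_j$. The \emph{tiles} at a site are the following local weights.
\begin{itemize}
\item At a hole block, in the coordinates $(a;s_j)$: the \emph{loop} $(1;0)$ and the \emph{cap} $(1;2)$.
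\item At a handle block, in the coordinates $(a,b,c,d;s_j)$: three \emph{loops}
\[
A=(1,0,1,1;0),\quad B=(0,1,1,1;0),\quad C=(1,1,0,0;0),
\]
and four \emph{caps}
\begin{gather*}
A'=(1,0,1,1;2),\quad B'=(0,1,1,1;2),\\
C'=(1,1,2,0;2),\quad C''=(1,1,0,2;2).
\end{gather*}
\item At $z_j$ with $j\leq m$, in the coordinates $(y_{j-1},s_j,y_j)$: the triples $(0,2,2)$, $(2,0,2)$, $(2,2,0)$ and $T=(2,2,2)$.
\item At $z_j$ with $j>m$: the triples $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$.
\end{itemize}
They satisfy
\begin{gather}
A+B'=A'+B,\label{eqn:exchange}\\
C'+C''=A'+B'+C,\qquad T+T=(0,2,2)+(2,0,2)+(2,2,0).\label{eqn:split}
\end{gather}
A decomposition into tiles is \emph{tight} if it contains neither of the two left-hand sides of \eqref{eqn:split}.

\begin{lemma}\label{lem:tiles}
At each site, a weight or rooted weight has a tight decomposition into tiles. It is unique up to the exchanges \eqref{eqn:exchange}.
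\end{lemma}

\begin{proof}
We use the name of an edge for its value. Recall that a triple with even sum that satisfies the triangle inequalities is uniquely a sum of copies of $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$. This settles $z_j$ for $j>m$. At a hole block, $s_j$ is even and $s_j/2\leq a$, which settles that case.

At a handle block, $c\equiv a+b\equiv d \pmod 2$, so $s_j$ is even. By symmetry assume $c\geq d$. A tight decomposition must contain exactly $t=(c-d)/2$ copies of $C'$ and no $C''$. The remainder is $(a-t,b-t,d,d;s_j-2t)$. The triple $(a-t,b-t,d)$ has even sum and satisfies the triangle inequalities, because $|a-b|\leq d$ and $c\leq a+b$. It therefore determines the number of tiles $C$, the number in $\{A,A'\}$, and the number in $\{B,B'\}$. The last two numbers add up to $d$. Exactly $s_j/2-t$ of these $d$ tiles must be caps, which is possible since $c-d\leq s_j\leq c+d$. Any two choices differ by exchanges \eqref{eqn:exchange}.

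It follows that all values at $z_1,\dots,z_m$ are even. Halve the triple at such a vertex. If the halved triple has even sum, a tight decomposition contains no $T$. If it has odd sum, a tight decomposition contains one $T$, and the triangle inequalities are strict, so $T$ can be subtracted. In both cases the remainder decomposes uniquely.
\end{proof}

\begin{definition}\label{def:elementary}
The following weights are \emph{elementary}.
\begin{enumerate}
\item A loop tile in one block.
\item For a set $I$ of at least two blocks with a cap chosen in each: these caps, with value $2$ on the horizontal path between the first and last teeth of $I$.
\item For a nonempty set $I$ of blocks with a cap chosen in each, and for $1\leq i\leq j\leq n$: these caps, with value $2$ on the horizontal path from the first tooth of $I$ to $z_{m+1}$, plus two paths of value $1$ from $z_{m+1}$ to $v_i$ and to $v_j$.
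\item For $1\leq i<j\leq n$: the path of value $1$ from $v_i$ to $v_j$.
\end{enumerate}
For these weights $\gamma_w$ is connected. We call it an \emph{elementary curve}, identify it with its weight, and write $\cG$ for the set of elementary curves.

The \emph{elementary rooted weights} are defined as in (2) and (3), but with the value $2$ extended to the left through $y_0$. For these, $I$ may be any nonempty set in (2), and may be empty in (3).
\end{definition}

There are $5^g2^h$ ways to choose a possibly empty set $I$ together with its caps. The four types thus have $3g+h$, $5^g2^h-1-4g-h$, $(5^g2^h-1)\binom{n+1}2$ and $\binom n2$ members. This gives the count in Theorem \ref{thm:introsmall}.

The sites are joined into a tree by the teeth $s_1,\dots,s_m$ and the horizontal edges. On an edge $y_j$ with $j\geq m$, regard each unit of the value of a tile as a \emph{port}. On any other joining edge, a tile has value $0$ or $2$, and we regard a value $2$ as one port. A \emph{tiling} of $w$ is a decomposition into tiles at every site, together with a bijection between the ports on the two sides of every joining edge. For a rooted weight, we add a root tile of value $2$ at the left end of $y_0$ and treat $y_0$ as a joining edge. We view a tiling as a graph whose vertices are the tiles and whose edges are the matched ports.

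A tile at $z_j$ with $j>m$ starts, continues or ends a path running to the right. Every other tile has at most one port on each joining edge other than $y_m$. Since the sites form a tree, a connected component of a tiling contains at most one tile at each block and at each of $z_1,\dots,z_m$. Consequently, \emph{every tiling is a forest, and the weights of connected tilings are exactly the elementary weights and the elementary rooted weights}.

\begin{proposition}\label{prop:generators}
Every weight is a sum of elementary weights. Every rooted weight is the sum of an elementary rooted weight and a weight. The set $\cG$ generates $\cA_q(F)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tiles} a tiling exists, and its components give the first two claims. The last follows from Lemma \ref{lem:leading} by induction on the length.
\end{proof}

The next result shows that $\cG$ is of minimal size when $g=h=0$, and that exponential growth cannot be avoided. For $n=0$, compare \cite{PS00}.

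\begin{proposition}\label{prop:lower}
Any generating set of the $R$-algebra $\cA_q(\Sigma)$ has at least $2^{2g+h}\big(1+\binom n2\big)-1$ elements.
\end{proposition}

\begin{proof}
The stated number counts the nonzero classes $c\in H_1(\overline\Sigma,V;\FF_2)$ whose boundary consists of zero or two punctures. Let $S=\FF_2\oplus\bigoplus_c\FF_2e_c$, with $e_ce_{c'}=0$, and set $e_0=0$. Send $q^{\frac12}$ and all $v_i$ to $1$. Send the empty diagram to $1$. Send a diagram $D$ consisting of one immersed loop, or of one immersed arc with distinct ends, to $e_{[D]}$. Send all other diagrams to $0$.

At a self-crossing, one smoothing has an extra component and maps to $0$, while the other has the same image as $D$. At a crossing of two different components, or at two ends on one puncture, $D$ maps to $0$ and the two smoothings have equal images. Both loop relations become $0=0$. We obtain a surjective ring homomorphism $\cA_q(\Sigma)\to S$, and $S$ needs at least as many generators as there are classes $c$.
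\end{proof}

\section{Relations}\label{sec:relations}

We begin with the relations of Theorem \ref{thm:introlocal}. Suppose that two loops have exactly four crossings, with signs alternating along both. After reversing one loop if necessary, both visit the crossings in the same cyclic order. This determines a regular neighborhood of their union: it is the six-holed sphere around two planar ellipses that form a plus sign. We call such a pair a \emph{clover}. In the planar picture there are four petals, a central region and an outer region.

\begin{definition}[Local relations]\label{def:local}
For a pair of nontrivial curves $\alpha,\beta$ that has at most two contacts or is a clover, the \emph{local relation} is
\[
X_\alpha X_\beta=\sum_\varepsilon u_\varepsilon X_{D_\varepsilon},
\]
with the notation of \eqref{eqn:statesum}. For disjoint curves we read this as $X_\alpha X_\beta=X_\beta X_\alpha$.
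\end{definition}

To write out the clover case, number the petals cyclically by $\ZZ/4$, so that the positive smoothing merges petals $1$ and $2$. For a string $I$ of consecutive indices, let $x_I$ be the element $X_\gamma$ of the loop $\gamma$ obtained by merging these petals in the given order. Let $x_{\mathrm{in}}$ and $x_{\mathrm{out}}$ correspond to the boundaries of the central and outer regions. The positive smoothing merges petals at $12$ and $34$, and the negative smoothing merges them at $23$ and $41$. Hence the \emph{Clover relation} is
\begin{equation}\label{eqn:clover}
\begin{split}
X_\alpha X_\beta={}&q^4x_{12}x_{34}+q^{-4}x_{23}x_{41}+x_1x_2x_3x_4+x_{\mathrm{in}}x_{\mathrm{out}}+\sum_{i=1}^4x_{i,i+1,i+2}\,x_{i+3}\\
&+\sum_{i=1}^4q^{2(-1)^{i+1}}\big(x_{i,i+1}\,x_{i+2}\,x_{i+3}+x_{i,i+1,i+2,i+3}\big).
\end{split}
\end{equation}

\begin{remark}\label{rem:clover}
On $\Sigma_{0,0}^4$, the Clover relations do not follow from the others. Send $q^{\frac12}$ to $1$ and the variable of every nontrivial curve to $0\in\mathbb Q$. Modulo commutation, a local relation depends only on the isotopy classes of $\alpha$ and $\beta$, by Theorem \ref{thm:basis}. Two nontrivial loops in minimal position with at most two crossings are either disjoint or meet twice, and in both cases every smoothing has a nontrivial component. So relations (1)--(3) of Theorem \ref{thm:introlocal} are satisfied. For the clover with one hole in each petal, however, \eqref{eqn:clover} becomes $0=4-8$.
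\end{remark}

We turn to the relations of Theorem \ref{thm:introsmall}. They lie in the free algebra $R\langle Y_\alpha\rangle_{\alpha\in\cG}$, which maps to $\cA_q(F)$ by $Y_\alpha\mapsto\alpha$. The weight of a word is the sum of the weights of its letters.

A \emph{factorization} of $w$ is a multiset of elementary weights with sum $w$. For each $w$, fix a \emph{standard} factorization with the largest possible number of terms. (The proof of Lemma \ref{lem:moves} shows that any tiling with tight decompositions provides one.) Multiplying its terms in a fixed order gives the \emph{standard monomial} $M_w\in R\langle Y_\alpha\rangle$.

For a diagram $D$, let $\langle D:w\rangle$ be the coefficient of $\gamma_w$ in $D$. It is computed by smoothing, as in \eqref{eqn:statesum}. Put $K_{ww'}=\langle M_w:w'\rangle$. By Lemma \ref{lem:leading}, $K_{ww}$ is a unit, and $K_{ww'}=0$ unless $w'\leq w$. Inverting this triangular matrix, we see that
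\begin{equation}\label{eqn:P}
P_w=\sum_{t\geq0}\ \sum_{w=w_0>w_1>\dots>w_t}(-1)^t\,\frac{K_{w_0w_1}\cdots K_{w_{t-1}w_t}}{K_{w_0w_0}\cdots K_{w_tw_t}}\,M_{w_t}
\end{equation}
maps to $\gamma_w$. Therefore $P(D)=\sum_w\langle D:w\rangle P_w$ maps to $D$.

\begin{definition}[Straightening relations]
For $\alpha,\beta\in\cG$, the \emph{Straightening relation} is
\begin{equation}\label{eqn:straight}
Y_\alpha Y_\beta=P(\alpha\beta).
\end{equation}
\end{definition}

Now let $h=0$. Mark two points on the outer boundary, in the disk at the left end of $y_0$. A rooted weight $w$ defines a flat tangle $\gamma_w$ ending at these points. Let $\Xi$ consist of the $\gamma_w$ for elementary rooted $w$, together with the short arc $\xi_0$ joining the two points. Then $|\Xi|=5^g\big(1+\binom{n+1}2\big)$. The two points divide the outer boundary into a short arc and a long arc. Closing a tangle $\xi$ along these arcs gives diagrams $\tau_-(\xi)$ and $\tau_+(\xi)$ in $F$, which are isotopic in $\Sigma_{g,n}$.

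\begin{definition}[Sliding relations]
For $\xi\in\Xi$, the \emph{Sliding relation} is
\begin{equation}\label{eqn:slide}
P(\tau_+(\xi))=P(\tau_-(\xi)).
\end{equation}
\end{definition}

Elementary weights and elementary rooted weights take values at most $2$, and the outer boundary meets each cocore at most twice. By Lemma \ref{lem:leading}, \emph{every word occurring in \eqref{eqn:straight} or \eqref{eqn:slide} has weight at most $4$ on every edge}.

\section{Presentation of $\cA_q(\Sigma_{g,n}^{h+1})$}\label{sec:boundary}

\begin{theorem}\label{thm:boundary}
The algebra $\cA_q(F)$ is the quotient of $R\langle Y_\alpha\rangle_{\alpha\in\cG}$ by the Straightening relations. The standard monomials form an $R$-basis of it.
\end{theorem}

We first prove the corresponding statement for weights. A \emph{move} replaces two terms of a factorization by the standard factorization of their sum.

\begin{lemma}\label{lem:moves}
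Any two factorizations of a weight $w$ are connected by moves and inverse moves.
\end{lemma}

\begin{proof}
A \emph{swap} replaces two terms by two terms with the same sum. It is a move followed by an inverse move. Call a factorization \emph{saturated} if no sum of two of its terms has a factorization with three or more terms. If a factorization is not saturated, some move increases its number of terms. This number is at most $|\gamma_w|$, so we may assume that both given factorizations are saturated.

Represent each factorization as the set of components of a tiling. Since tilings are forests, the number of components is the number of tiles minus the number of matched pairs of ports.

We claim that both tilings have tight decompositions. Suppose that a left-hand side of \eqref{eqn:split} occurs at some site. Its two tiles lie in different components. Replace them by the right-hand side, and match the new ports to the partners of the old ones. This adds one tile and keeps the number of matched pairs. So the sum of the two components has a factorization with three terms, contrary to saturation.

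By Lemma \ref{lem:tiles}, after some exchanges \eqref{eqn:exchange} the two tilings have the same tiles at every site. They then differ by a permutation of the ports on each joining edge, and hence by a sequence of transpositions of ports. An exchange or a transposition affects at most two components, and preserves both their number and their total weight. It is therefore a swap, or leaves the factorization unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Let $Q$ be the quotient algebra. For two words $M,M'$ of the same weight $w$, write $M\sim M'$ if, in $Q$, the word $M$ is a unit multiple of $M'$ plus a linear combination of words of weight $<w$. This is an equivalence relation, and it is preserved by left and right multiplication by words.

By Lemma \ref{lem:leading}(3) and \eqref{eqn:P}, the Straightening relations give
\[
Y_\alpha Y_\beta\sim M_{\alpha+\beta}\sim Y_\beta Y_\alpha.
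\]
So the class of a word is unchanged by reordering its letters, and also by moves. By Lemma \ref{lem:moves}, every word of weight $w$ is equivalent to $M_w$. Induction on $|\gamma_w|$ shows that the $M_w$ span $Q$.

The images of the $M_w$ form a basis of $\cA_q(F)$, because $(K_{ww'})$ is triangular with units on the diagonal. Hence $Q\to\cA_q(F)$ is an isomorphism.
\end{proof}

\begin{remark}\label{rem:genuszero}
Let $g=h=0$. The elementary curves are the sides and diagonals $\beta_{ij}$ of a polygon with vertices $v_1,\dots,v_n$. All factorizations of a weight have the same number of terms, and we may take as standard the one without crossing diagonals.

For two crossing diagonals, \eqref{eqn:straight} is then the Ptolemy relation. For two disjoint ones in nonstandard order, it says that they commute. For two with one common end in nonstandard order, it is the second Quantum commutation relation of \cite{ACDHM21}. The remaining cases are tautologies. Thus Theorem \ref{thm:boundary} contains the presentation for the punctured plane in \cite[Section 5]{ACDHM21}. The Sliding relation for $\xi_0$ is the Big circle relation of that paper, and the other Sliding relations take the place of its $\gamma$-relations.
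\end{remark}

\section{Presentation of $\cA_q(\Sigma_{g,n})$}\label{sec:closed}

\begin{theorem}\label{thm:closed}
Let $h=0$. The algebra $\cA_q(\Sigma_{g,n})$ is the quotient of $R\langle Y_\alpha\rangle_{\alpha\in\cG}$ by the Straightening relations and the Sliding relations.
\end{theorem}

\begin{proof}
The inclusion of surfaces induces a surjection $\iota:\cA_q(F)\to\cA_q(\Sigma_{g,n})$. By Theorem \ref{thm:boundary}, it suffices to show that $\ker\iota$ is generated as a left ideal by the elements $\tau_+(\xi)-\tau_-(\xi)$ with $\xi\in\Xi$. These elements clearly lie in $\ker\iota$.

Let $\cM$ be the skein module of diagrams in $F$ with two additional ends, one at each marked boundary point. It is a left $\cA_q(F)$-module under stacking. The closures $\tau_\pm:\cM\to\cA_q(F)$ are left module maps, since the closing arcs lie in a collar that diagrams can avoid.

We apply the handle sliding argument (\cite{Prz99}, \cite[Section 6]{ACDHM21}). Shrink the capping disk to a point $p$. All local relations and Reidemeister moves can be performed away from $p$, and a generic isotopy passes over $p$ one strand at a time. Hence $\ker\iota$ is spanned by differences of diagrams related by one such passage. Cut the moving strand near $p$, and slide its two ends along the outer boundary to the marked points. This exhibits the difference as $\pm(\tau_+-\tau_-)(\xi)$ for some $\xi\in\cM$. Therefore
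\[
\ker\iota=(\tau_+-\tau_-)(\cM).
\]

It remains to show that $\Xi$ generates $\cM$. The proof of Lemma \ref{lem:leading}(2) shows that $\cM$ is spanned by the $\gamma_w\xi_0$ for weights $w$, together with the $\gamma_w$ for rooted weights $w$. It also shows that a tangle is a combination of such elements whose lengths do not exceed its own.

If $w$ is rooted, use Proposition \ref{prop:generators} to write $w=w'+w''$, with $w'$ a weight and $w''$ an elementary rooted weight. The proof of Lemma \ref{lem:leading}(3) applies without change. It shows that $\gamma_{w'}\gamma_{w''}$ is a unit multiple of $\gamma_w$ plus a combination of shorter tangles. Induction on the length completes the proof.
\end{proof}

\section{Presentation by local relations}\label{sec:local}

Fix $\Sigma\neq\Sigma_{0,1}$ and $L\in\NN\cup\{\infty\}$. In this section diagrams are drawn in $F\subset\Sigma$, with their crossings off the cocores. The words \emph{isotopic} and \emph{trivial} refer to $\Sigma$.

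Let $\cB_L$ be the $R$-algebra generated by the $X_\gamma$, where $\gamma$ runs over the isotopy classes of nontrivial curves with a representative of length at most $L$. Its relations are the local relations for the pairs with $|\alpha|+|\beta|\leq L$. For finite $L$ this is a finite presentation, and $\cB_\infty$ is the algebra $R\langle X_\gamma\rangle/J$ of Theorem \ref{thm:introlocal}. By \eqref{eqn:statesum}, there is a homomorphism $\pi:\cB_L\to\cA_q(\Sigma)$ with $\pi(X_\gamma)=\gamma$.

\begin{theorem}\label{thm:local}
Put $L_0=4E\binom{14E+32}{32}$. For $L_0\leq L\leq\infty$, the map $\pi$ is an isomorphism.
\end{theorem}

We have not tried to optimize $L_0$.

For a flat diagram $D$ with $|D|\leq L$, the Commutation relations make $X_D\in\cB_L$ well defined, and it depends only on the isotopy class of $D$. By Theorem \ref{thm:basis}, the rule $\sigma(D)=X_D$ defines an $R$-linear map $\sigma$ on the span of these diagrams in $\cA_q(\Sigma)$. Call a pair with $|\alpha|+|\beta|\leq L$ \emph{good} if
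\[
X_\alpha X_\beta=\sigma(\alpha\beta)\quad\text{and}\quad X_\beta X_\alpha=\sigma(\beta\alpha).
\]
A pair of curves of total length at most $L$ is good if it has at most two contacts or is a clover. For nontrivial curves this is a defining relation, and a trivial curve is a scalar on both sides.

A \emph{splitting} of a curve $\alpha$ is a pair of curves $\alpha_1,\alpha_2$ with one or two contacts, together with a smoothing of $\alpha_1\cup\alpha_2$ that is isotopic to $\alpha$. The other smoothings, taken up to isotopy, are the \emph{side terms}.

A \emph{window} for $\alpha$ is an embedded arc $W$ avoiding the punctures that crosses $\alpha$ in $t$ points, where either $t=2$ and the signs agree, or $t=3$ and the signs alternate. Any arc that avoids the punctures and crosses $\alpha$ three times contains a window.

\begin{lemma}\label{lem:window}
Let $W$ be a window for $\alpha$. There is a splitting of $\alpha$ that agrees with $\alpha$ outside a thin neighborhood of $W$ and has the following properties.
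\begin{enumerate}
\item The curves $\alpha_1,\alpha_2$ cross $t-1$ times and have no common end.
\item Both curves cross $W$, in $t$ points altogether. Each side term crosses $W$ in $t-2$ points.
\item If $W$ is transverse to the cocores, then $\alpha_1\cup\alpha_2$ and the side terms have length at most $|\alpha|+2|W|$.
\end{enumerate}
\end{lemma}

\begin{proof}
View the neighborhood as a rectangle in which $W$ is horizontal and $\alpha$ consists of $t$ vertical strands. The $i$-th strand joins a bottom point $i$ to a top point $i'$. If $\alpha$ is an arc, regard its ends as abstractly joined while tracing components.

If $t=2$, then outside the rectangle $\alpha$ joins $1'$ to $2$ and $2'$ to $1$. Inside, we join $1$ to $2'$ and $2$ to $1'$. This gives two curves with one crossing.

If $t=3$, then after reflecting the rectangle if necessary, $\alpha$ joins $1'$ to $2'$, $2$ to $3$, and $3'$ to $1$ outside it. Inside, we join $1$ to $3'$, $2$ to $1'$, and $3$ to $2'$. The first of these strands belongs to one curve. The other two are disjoint and belong to a second curve, and each of them crosses the first strand once.

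In both cases, smoothing all new crossings vertically gives $\alpha$. Every other smoothing consists, within the rectangle, of a cup, a cap, and $t-2$ strands from bottom to top. This proves (1) and (2). All these pictures can be drawn so that a vertical segment of the rectangle disjoint from $\alpha$ meets them at most twice. We may assume that the cocores cross the rectangle in such segments, which gives (3).
\end{proof}

Define the \emph{complexity} of a pair by
\[
\kappa(\alpha,\beta)=3\cdot\#\{\text{crossings}\}+2\cdot\#\{\text{common ends}\}.
\]
If $\alpha_1,\alpha_2,\beta$ are flat and in general position, and $D$ is a smoothing of $\alpha_2\cup\beta$, then
\begin{equation}\label{eqn:subadd}
\kappa(\alpha_1,D)\leq\kappa(\alpha_1,\alpha_2)+\kappa(\alpha_1,\beta).
\end{equation}
Indeed, the contacts of $\alpha_1$ change only at a puncture where all three diagrams end. There, two common ends are replaced by at most one crossing.

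\begin{proposition}\label{prop:good}
Let $(\alpha,\beta)$ be a pair with complexity $\kappa$ and total length $\ell=|\alpha|+|\beta|$. If $\ell\binom{\kappa+32}{32}\leq L$, then the pair is good.
\end{proposition}

\begin{proof}
We use induction on $\kappa$, and then on the total number of components. The case $\kappa=0$ follows from the Commutation relations, so let $\kappa>0$. Since $\binom{\kappa+32}{32}=(1+\frac{32}\kappa)\binom{\kappa+31}{32}$, the induction hypothesis covers every pair with complexity less than $\kappa$ and total length at most $(1+\frac{32}\kappa)\ell$.

Goodness is symmetric in $\alpha$ and $\beta$, so we may exchange them. We verify the formula for $X_\alpha X_\beta$. The one for $X_\beta X_\alpha$ follows by reversing all the products below.

\textsf{Step 1.} Reduction to curves.

Suppose that $\alpha$ is disconnected. Let $\alpha_2$ be a component that meets $\beta$, and let $\alpha_1$ be the rest of $\alpha$. The pair $(\alpha_2,\beta)$ is good by induction. For each smoothing $D_\varepsilon$ of it, \eqref{eqn:subadd} gives $\kappa(\alpha_1,D_\varepsilon)\leq\kappa(\alpha_1,\beta)<\kappa$, so $(\alpha_1,D_\varepsilon)$ is good. Therefore
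\begin{equation}\label{eqn:triple}
X_{\alpha_1}X_{\alpha_2}X_\beta=\sum_\varepsilon u_\varepsilon X_{\alpha_1}X_{D_\varepsilon}=\sigma(\alpha_1\alpha_2\beta),
\end{equation}
as required. From now on we may assume that $\alpha$ and $\beta$ are curves with at least three contacts that do not form a clover.

\textsf{Step 2.} Reduction to finding a splitting.

Given a splitting $(\alpha_1,\alpha_2)$ of $\alpha$, write $\kappa_j=\kappa(\alpha_j,\beta)$, and label the curves so that $\kappa_1\leq\kappa_2$. It suffices to find a splitting for which:
\begin{enumerate}
\item[(i)] $\kappa(D,\beta)<\kappa$ for each side term $D$;
\item[(ii)] $\kappa_2<\kappa$ and $\kappa_1+\kappa(\alpha_1,\alpha_2)<\kappa$;
\item[(iii)] $\alpha_1\cup\alpha_2$ and each side term have length at most $|\alpha|+32\ell/\kappa$.
\end{enumerate}
Indeed, the pair $(\alpha_1,\alpha_2)$ has at most two contacts and is good by (iii). Thus
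\[
X_{\alpha_1}X_{\alpha_2}=uX_\alpha+\sum_Du_DX_D,
\]
where $u$ is a unit and $D$ runs over the side terms. By (ii), (iii) and \eqref{eqn:subadd}, the induction hypothesis gives \eqref{eqn:triple} again. By (i) and (iii), the pairs $(D,\beta)$ are good. Hence
\[
uX_\alpha X_\beta=\sigma\Big(\alpha_1\alpha_2\beta-\sum_Du_DD\beta\Big)=u\,\sigma(\alpha\beta).
\]
We will use repeatedly that if $\kappa_1+\kappa_2=\kappa$ and $\kappa_1>0$, then (ii) reduces to $\kappa_2>\kappa(\alpha_1,\alpha_2)$.

\textsf{Step 3.} Pairs with at least five crossings.

Let $r$ be the number of crossings of $\alpha$ and $\beta$, and suppose $r\geq5$. List the crossings in order along $\beta$. The $r-2$ subarcs spanned by three consecutive crossings cover each intersection of $\beta$ with a cocore at most twice. So one of them, slightly prolonged, contains a window $W$ with $|W|\leq2\ell/(r-2)$.

Apply Lemma \ref{lem:window}. Condition (i) is immediate. We have $\kappa_1+\kappa_2=\kappa\geq15$ and $\kappa_1>0$, so $\kappa_2>6\geq\kappa(\alpha_1,\alpha_2)$, which gives (ii). Finally, $\kappa\leq3r+4\leq8(r-2)$ gives $2|W|\leq32\ell/\kappa$, which is (iii).

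\textsf{Step 4.} Pairs with at most four crossings.

Now $\kappa\leq16$, so $32\ell/\kappa\geq2|\beta|$. Each construction below adds at most two strands parallel to any part of $\beta$, so (iii) holds. Up to exchanging $\alpha$ and $\beta$, there are four cases.

\emph{(a) Two loops.} Here $r\in\{3,4\}$. Three signs cannot alternate cyclically, and the pair is not a clover. After exchanging the loops if necessary, two crossings that are consecutive on $\beta$ have the same sign. Apply Lemma \ref{lem:window} with $t=2$. Then (i) holds, and $\kappa_1+\kappa_2=\kappa\geq9$ gives $\kappa_2>3=\kappa(\alpha_1,\alpha_2)$.

\emph{(b) Two arcs, where an end $v$ of $\beta$ is not an end of $\alpha$.} Here $r\geq2$ and $\kappa\geq8$. Take the crossing nearest to $v$ along $\beta$, drag the strand of $\alpha$ along $\beta$ to $v$, and cut it there. We obtain two arcs whose only contact is $v$. One smoothing is $\alpha$. The other passes on the far side of $v$ and has one crossing fewer with $\beta$, which gives (i).

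We have $\kappa_1+\kappa_2=\kappa+1$ and $\kappa_1\geq2$, so $\kappa_2<\kappa$. Also $\kappa_2\geq5$, so $\kappa_1+2=\kappa+3-\kappa_2<\kappa$. This is (ii).

\emph{(c) A loop $\alpha$ and an arc $\beta$.} Here $r\in\{3,4\}$ and $\kappa=3r$. Perform the construction of (b) at both ends of $\beta$. It cuts $\alpha$ into two arcs whose only contacts are their two common ends. The three side terms cross $\beta$ in $r-1$ or $r-2$ points, which gives (i).

We have $\kappa_j=4+3r_j$, where $r_1+r_2=r-2$ and $r_1\leq r_2$. Thus $\kappa_2\leq\kappa-2$. Moreover, $\kappa_1+4$ equals $8$ if $r=3$, and is at most $11$ if $r=4$. This is (ii).

\emph{(d) Two arcs with the same ends.} Here $r\geq1$. Let $U$ be a thin disk around the subarc of $\beta$ from an end $v$ to the nearest crossing. Starting from $v$, the arc $\alpha$ leaves $U$ at a point $o_1$, returns at $o_2$, crosses $\beta$, and leaves at $o_3$. Replace $\alpha\cap U$ by two segments. The first runs from $v$ to $o_3$ without crossing $\beta$. The second starts at $o_2$, crosses $\beta$ once, then crosses the first segment once, and ends at $o_1$.

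This gives an arc and a loop with one crossing. The smoothing that joins $v$ to $o_1$ and $o_2$ to $o_3$ is isotopic to $\alpha$. The other smoothing joins $v$ to $o_2$ and $o_1$ to $o_3$. After rotating its end about $v$, it does not cross $\beta$ in $U$, which gives (i). The arc has two common ends with $\beta$, and the loop crosses $\beta$ once in $U$. Hence $\kappa_1+\kappa_2=\kappa$, $\kappa_1\geq3$ and $\kappa_2\geq4>\kappa(\alpha_1,\alpha_2)$. This gives (ii).
\end{proof}

For $L=\infty$, Proposition \ref{prop:good} already shows that $\sigma$ is an algebra homomorphism inverse to $\pi$. To handle finite $L$ as well, we use Theorems \ref{thm:boundary} and \ref{thm:closed}.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose that $w+w'\leq4$ on every edge. Draw $\gamma_w$ and $\gamma_{w'}$ as in the proof of Lemma \ref{lem:leading}. This pair has total length at most $4E$, at most four crossings in each band, and at most $n\leq E$ common ends. Its complexity is at most $14E$, so it is good by Proposition \ref{prop:good}.

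Define an algebra homomorphism $\phi:R\langle Y_\alpha\rangle\to\cB_L$ by $\phi(Y_\alpha)=X_\alpha$, and let $\overline M$ denote the image of $M$ in $\cA_q(\Sigma)$. We claim that
\begin{equation}\label{eqn:phi}
\phi(M)=\sigma(\overline M)
\end{equation}
for every word $M$ of weight at most $4$ on every edge. This is clear for the empty word. Otherwise write $M=M'Y_\beta$, and expand $M'$ in $\cA_q(F)$ as $\sum c_w\gamma_w$. Every $w$ that occurs is bounded by the weight of $M'$, so each pair $(\gamma_w,\beta)$ is good. By induction on the number of letters,
\[
\phi(M)=\sum c_wX_{\gamma_w}X_\beta=\sigma(\overline M).
\]

The Straightening relations, and the Sliding relations when $k=0$, are combinations of such words, and they hold in $\cA_q(\Sigma)$. By \eqref{eqn:phi}, they are killed by $\phi$. By Theorems \ref{thm:boundary} and \ref{thm:closed}, $\phi$ induces a homomorphism $\psi:\cA_q(\Sigma)\to\cB_L$. We have $\pi\psi=\mathrm{id}$, so it remains to prove that $\psi$ is surjective.

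We show by induction on $|D|$ that $X_D\in\operatorname{im}\psi$ for every flat diagram $D$ with $|D|\leq L$. It is enough to treat a curve $\gamma$. Suppose first that $\gamma$ meets each cocore at most twice. By Lemma \ref{lem:leading}(2), $X_\gamma$ is a combination of the $X_{\gamma_w}$ with $w\leq2$ on every edge. These lie in $\operatorname{im}\psi$, since $X_{\gamma_w}=\phi(P_w)$ by \eqref{eqn:phi}.

Otherwise, some cocore contains a window for $\gamma$, and a thin neighborhood of the window avoids the other cocores. Lemma \ref{lem:window} gives a splitting into curves $\alpha_1,\alpha_2$ of positive length with $|\alpha_1|+|\alpha_2|=|\gamma|$, whose side terms have length $|\gamma|-2$. The pair $(\alpha_1,\alpha_2)$ is good, and $X_\gamma$ has a unit coefficient in the resulting formula for $X_{\alpha_1}X_{\alpha_2}$. So $X_\gamma$ is a polynomial in the elements $X_D$ of shorter diagrams, and it lies in $\operatorname{im}\psi$ by induction.
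\end{proof}

\end{document}
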